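# The Dirichlet Problem for a Model of Coulomb Plasma at Negative Temperature with Boundary Fields of Arbitrary Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** The elliptic equation $\triangle u=-4\sinh u$ is considered in the half-plane. Every sufficiently smooth and decaying function, however large, is shown to be the boundary value of infinitely many bounded solutions whose energy grows at most linearly with distance. The spectral relation between the field and its normal derivative is proved to be necessary and sufficient for such a solution to exist, with no assumptions on the discrete spectrum. An application to the screening of a wall by plasma is given.

## 1. Introduction

The subject of this paper is the boundary problem for the equation

$$\triangle u=-4\sinh u \tag{1.1}$$

in the half-plane $y>0$. In geometry, (1.1) is the Gauss equation for surfaces of constant mean curvature [2]. In physics, it describes a two-dimensional Coulomb gas, or a gas of vortices, at negative temperature [3, 4].

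The inverse scattering transform was applied to this problem by Gutshabash [1], following the work [5] on the sine-Gordon equation. He found that $u(x,0)$ and $u_y(x,0)$ must satisfy a nonlinear spectral relation. Assuming this relation and a finite simple discrete spectrum, he derived the equations of the inverse problem and multisoliton formulas. Whether the relation can be satisfied for a given $u(x,0)$ was not determined.

In later work such relations are called global relations. They were studied for the sine-Gordon equation in [6, 7], and for the sinh-Gordon equation of the opposite sign in [8]. The general existence statements there presuppose the global relation; in [7] the spectral functions are also assumed small. The relation can be resolved for special linearizable conditions [7], and integrable boundary conditions for (1.1) are treated in [9]. We know of no existence theorem for (1.1) in the half-plane with general large Dirichlet data. The usual elliptic methods do not apply directly, since the equation has neither a maximum principle nor a coercive functional.

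We now state the problem. Let $\Omega_L=\{x^2+y^2<L^2,\ y>0\}$. A real solution of (1.1), smooth for $y>0$, is called *admissible* if $u$ and $\nabla u$ are bounded and continuous for $y\ge0$ and

$$\iint_{\Omega_L}(\cosh u-1)\,dx\,dy\le CL,\qquad L\ge1. \tag{1.2}$$

This is the growth rate of radiating solutions of the linearized equation $\triangle u+4u=0$. Throughout, $f\in C^2(\mathbb R)$ is real and $f''$ is bounded.

**Theorem 1.** *Suppose that*

$$\int(1+|x|)\,(|f|+|f'|+|f''|)\,dx<\infty. \tag{1.3}$$

*Then (1.1) has an admissible solution with $u(x,0)=f(x)$ and $u_y(\cdot,0)\in L^1\cap L^2$. It tends to zero as $|x|\to\infty$, uniformly for bounded $y$.*

*Moreover, such a solution can be assigned to each $\omega\in C^1(\mathbb R)$ supported in $[-1,1]$ with $\omega(-k)=-\overline{\omega(k)}$, in such a way that different $\omega$ give different solutions.*

No smallness or genericity of $f$ is required. Section 5 shows that the growth rate in (1.2) cannot in general be lowered.

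Let $\sigma_j$ be the Pauli matrices, $\sigma_\pm=(\sigma_1\pm i\sigma_2)/2$, and let $e_1,e_2$ be the standard basis of $\mathbb C^2$. Put

$$z=x+iy,\quad G=e^{u\sigma_1/4},\quad k=\tfrac12(\lambda+\lambda^{-1}),\quad l=\tfrac12(\lambda-\lambda^{-1}).$$

Equation (1.1) is the compatibility condition of the system

$$\Psi_z=\Big(-\frac{u_z}{4}\sigma_1+\frac{i\lambda}{2}G^{2}\sigma_3\Big)\Psi,\qquad
\Psi_{\bar z}=\Big(\frac{u_{\bar z}}{4}\sigma_1+\frac{i}{2\lambda}G^{-2}\sigma_3\Big)\Psi. \tag{1.4}$$

In particular,

$$\Psi_x=U\Psi,\qquad U=\frac{iu_y}{4}\sigma_1+ik\cosh\frac u2\,\sigma_3+l\sinh\frac u2\,\sigma_2. \tag{1.5}$$

Our spectral parameter is a Möbius transform of that in [1]. The cross-shaped spectrum of [1] becomes the union of the real axis and the unit circle.

## 2. Associated linear problem

Denote by $\mathcal A$ the Wiener algebra of Fourier transforms of integrable functions. Let $\mathcal A_\pm$ be its subalgebras of functions with bounded analytic continuation to $\pm\operatorname{Im}k>0$, and let $P_\pm$ be the corresponding projections. They have norm one, and $P_++P_-=1$. We use the same symbols for vectors and matrices with such entries.

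Let $g$ be real and $f,f',g\in L^1$. Consider (1.5) at $y=0$ with $u=f$, $u_y=g$. The substitution $\Psi=G\psi$ gives

$$\psi_x=\Big(ik\sigma_3+\frac{ig}{4}\sigma_1+W\Big)\psi,\qquad W=-\frac{f'}4\sigma_1+\frac{i}{2\lambda}(e^{-f\sigma_1}-I)\sigma_3. \tag{2.1}$$

For real $k$ there are Jost solutions $\Psi^\pm=(\Psi_1^\pm,\Psi_2^\pm)$ of (1.5), with $\Psi^\pm e^{-ikx\sigma_3}\to I$ as $x\to\pm\infty$. They define the transition matrix:

$$\Psi^-=\Psi^+T,\qquad T=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad \det T=1.$$

The identities $U(-\lambda)=\sigma_1U(\lambda)\sigma_1$ and $U(1/\bar\lambda)^*=-U(\lambda)$ imply

$$\Psi^\pm(-\lambda)=\sigma_1\Psi^\pm(\lambda)\sigma_1,\qquad a(-\lambda)=d(\lambda),\qquad b(-\lambda)=c(\lambda), \tag{2.2}$$

and $T$ is unitary for $|\lambda|=1$.

We regard functions on $\{|\lambda|\ge1,\ \pm\operatorname{Im}\lambda\ge0\}$ as functions of $k$ in the half-plane $\pm\operatorname{Im}k\ge0$. Then, with $J_1$ the Bessel function,

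$$\lambda^{-1}=\mp i\int_0^\infty t^{-1}J_1(t)e^{\pm ikt}\,dt\in\mathcal A_\pm .$$

The column $\phi=e^{-ikx}G^{-1}\Psi_1^+$ satisfies the Volterra equation

$$\phi(x)=e_1-\int_x^\infty \operatorname{diag}\big(1,e^{2ik(s-x)}\big)\Big(\frac{ig}4\sigma_1+W\Big)(s)\,\phi(s)\,ds ,$$

whose $n$-th iteration has norm at most $C^n/n!$ in $\mathcal A_+$. The other columns are treated in the same way. Thus, with norms bounded uniformly in $x$,

$$G^{-1}(\Psi_1^+,\Psi_2^-)e^{-ikx\sigma_3}\in I+\mathcal A_+,\qquad G^{-1}(\Psi_1^-,\Psi_2^+)e^{-ikx\sigma_3}\in I+\mathcal A_- . \tag{2.3}$$

Taking Wronskians, we get $d\in1+\mathcal A_+$ and $a\in1+\mathcal A_-$. Also $b=\det(\Psi_2^-,\Psi_2^+)$ coincides on $|k|\ge1$ with an element of $\mathcal A$.

In this notation the boundary relation of [1] reads

$$c(\lambda)=0\quad\text{for all }\lambda\ge1. \tag{2.4}$$

**Theorem 2.** *Let $g$ be real and $f,f',g\in L^1$. An admissible solution with $u(x,0)=f(x)$ and $u_y(x,0)=g(x)$ almost everywhere exists if and only if (2.4) holds. It is unique, and it tends to zero as $|x|\to\infty$, uniformly for bounded $y$.*

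Multiple zeros of $a$, infinitely many zeros, and zeros on the unit circle are all allowed. Theorem 2 is proved in Section 4. In Section 3 we solve (2.4) for $g$.

For this purpose we need the system (2.1) with $W=0$. It is the Zakharov–Shabat system

$$\psi_x=\begin{pmatrix}ik&q\\-\bar q&-ik\end{pmatrix}\psi \tag{2.5}$$

with $q=ig/4$. Let $Z(x,k)$ be its fundamental matrix with $Z(0,k)=I$. For any locally integrable $q$,

$$|Z|\le e^{|x\operatorname{Im}k|};\qquad Z\ \text{is unitary and}\ |\partial_kZ|\le|x|\ \text{for real }k. \tag{2.6}$$

If $q_n\to q$ weakly in $L^2$, then $Z_n(x,k)\to Z(x,k)$, by the Arzelà–Ascoli theorem and the integral equation for $Z$.

Let $v_\pm(k)$ be the values at $x=0$ of the solutions of (2.5) that behave as $e^{ikx}e_1$ when $x\to\pm\infty$. Each depends only on the restriction of $q$ to the corresponding half-line.

We use the classical solution of the inverse problem without eigenvalues [10, Part I, Ch. II, §2]: *for every $r\in\mathcal A$ there is a potential $q\in L^1(\mathbb R)$ for (2.5) whose coefficient $d$ has no zeros in $\operatorname{Im}k\ge0$ and for which $b/d=r$.* The next lemma reduces the half-line problem to this case. A similar passage from meromorphic to regular factorizations appears in [11].

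**Lemma 1.** *Let $p\in e_1+\mathcal A_+$ satisfy $p-e_1\in L^2$, and let $p(k)\ne0$ and $p(-k)=\sigma_3\overline{p(k)}$ for real $k$. One can assign to $p$ a real function $g\in L^1(0,\infty)$ such that $v_+$ is proportional to $p$ on the real axis and*

$$\|g\|_2^2\le\frac{16}{\pi}\|p-e_1\|_2^2. \tag{2.7}$$

*If $p_n,p$ are such vectors, the $p_n$ are uniformly bounded, and $\|p_n-p\|_2\to0$, then $g_n\to g$ weakly in $L^2$. The same holds for $\mathcal A_-$, $v_-$ and the half-line $(-\infty,0)$.*

**Proof.** *Existence.* Put $\Gamma=\exp(P_+\ln|p|^2)\in1+\mathcal A_+$, so that $|\Gamma|=|p|$ on $\mathbb R$. The components of $p$ have finitely many common zeros in the upper half-plane. Let $B_0$ be the Blaschke product with these zeros and $B_0(\infty)=1$. Then $v=p/(\Gamma B_0)$ belongs to $e_1+\mathcal A_+$, has length one on $\mathbb R$, and does not vanish in the closed half-plane.

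By Gelfand's description of the maximal ideals of $\mathbb C+\mathcal A_+$, there is $\tilde v\in e_2+\mathcal A_+$ such that the matrix $Q=(v,\tilde v)$ has determinant one. On $\mathbb R$,

$$Q^*Q=\begin{pmatrix}1&r\\\bar r&1+|r|^2\end{pmatrix},\qquad r=v^*\tilde v\in\mathcal A.$$

Take the potential $q$ corresponding to this $r$, and let $Q_1=(\Psi_1^+,\Psi_2^-/d)|_{x=0}$ be built from its Jost solutions. Then $Q_1\in I+\mathcal A_+$, $\det Q_1=1$ and $Q_1^*Q_1=Q^*Q$. Hence $Q_1Q^{-1}$ is unitary on $\mathbb R$, and its inverse lies in both $I+\mathcal A_+$ and $I+\mathcal A_-$. Therefore $Q_1=Q$, and $v_+=v$.

The maximum principle now gives

$$|e^{-ikx}Z(x,k)p(k)|\le\|p\|_\infty,\qquad x\ge0,\quad \operatorname{Im}k>0. \tag{2.8}$$

*Uniqueness and reality.* Suppose that (2.8), with any constant, holds for two locally integrable potentials with fundamental matrices $Z$ and $\tilde Z$. We have

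$$\tilde ZZ^{-1}=(\tilde Zp,\tilde Ze_2)(Zp,Ze_2)^{-1},\qquad \det(Zp,Ze_2)=p_1\to1\quad(k\to\infty).$$

By (2.6) and (2.8), the entire function $\tilde ZZ^{-1}$ is bounded in the upper half-plane. By unitarity on $\mathbb R$ it is bounded in the lower one as well. It tends to $I$ along $\mathbb R$ by the Riemann–Lebesgue lemma. Hence $\tilde Z=Z$, and the potentials coincide on $(0,\infty)$.

The matrix $\sigma_3\overline{Z(x,-\bar k)}\sigma_3$ corresponds to the potential $-\bar q$. By the symmetry of $p$ it also satisfies (2.8). Thus $q=ig/4$ on $(0,\infty)$ with real $g$.

*The estimate.* Let $k=i\tau$ and $\phi=e^{-ikx}Zv$. Then $(|\phi|^2)_x=4\tau|\phi_2|^2$ and $|\phi(+\infty)|=1$, so

$$\tau\big(1-|v(i\tau)|^2\big)=\int_0^\infty|2\tau\phi_2|^2dx,\qquad \phi_2(x)=\int_x^\infty e^{-2\tau(s-x)}\bar q\,\phi_1\,ds.$$

As $\tau\to\infty$, $\phi_1\to1$ uniformly, and so $2\tau\phi_2\to\bar q$ in $L^1$. By Fatou's lemma and the inequality $|B_0|\le1$,

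$$\|q\|^2_{L^2(0,\infty)}\le\liminf_{\tau\to\infty}\ \tau\big(\ln|\Gamma(i\tau)|^2-\ln|p_1(i\tau)|^2\big).$$

On the real axis, $\ln|p|^2\le2\operatorname{Re}(p_1-1)+|p-e_1|^2$. Taking Poisson integrals, we obtain

$$\ln|\Gamma(i\tau)|^2\le2\operatorname{Re}(p_1(i\tau)-1)+\frac{\|p-e_1\|_2^2}{\pi\tau}.$$

On the other hand, $p_1-1$ lies in the Hardy space $H^2$, so $\ln|p_1(i\tau)|^2=2\operatorname{Re}(p_1(i\tau)-1)+o(1/\tau)$. This proves (2.7).

*Continuity.* By (2.7) the sequence $g_n$ is bounded in $L^2$. Every weak limit point satisfies (2.8) with a finite constant, and therefore equals $g$.

The left half-line is reduced to the right one by the change $x\to-x$, $k\to-k$. ∎

## 3. Solution of the boundary relation

Fix $f$ and $\omega$ as in Theorem 1. In this section the constants $C$ depend only on $f$ and $\omega$.

We treat (2.1) as a perturbation of (2.5). By (2.6), the perturbation admits bounds that depend only weakly on the unknown $g$. We then solve a Riemann problem with a large number of poles and show that the resulting new potential has norm $O(\rho^{3/4})$ whenever $\|g\|_2\le\rho$.

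For $k\ge1$ let $W(x,k)$ be given by (2.1) with $\lambda\ge1$. Extend it to all real $k$ by

$$W(x,k)=kW(x,1)\quad(0\le k\le1),\qquad W(x,-k)=\sigma_3\overline{W(x,k)}\sigma_3.$$

For real $g\in L^2(\mathbb R)$ define $X$ and $S$ by

$$X_x=Z^{-1}WZX,\qquad X(-\infty,k)=I,\qquad S(k)=X(+\infty,k)\big(I+\omega(k)\sigma_-\big). \tag{3.1}$$

For $k\ge1$ the matrix $ZX$ solves (2.1). If also $g\in L^1$, then $ZXv_-=G^{-1}\Psi_1^-$, and this solution equals $ZSv_-+o(1)$ as $x\to+\infty$. Consequently (2.4) follows from the condition

$$S(k)v_-(k)\ \text{is proportional to}\ v_+(k)\quad\text{for all real }k. \tag{3.2}$$

**Lemma 2.** *Let $\rho\ge2$ and $\|g\|_2\le\rho$. Then $S(-k)=\sigma_3\overline{S(k)}\sigma_3$, the function $S-I$ belongs to the Sobolev space $W^{1,3/2}(\mathbb R)$, and*

$$|S|+|S^{-1}|\le C,\qquad |S(k)-S(k')|\le C|k-k'|^{1/2},\qquad |S(k)-I|\le\frac{C\rho}{\rho+|k|}. \tag{3.3}$$

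*If $g_n\to g$ weakly in this ball, then $S_n-S\to0$ uniformly and in $L^2$.*

**Proof.** The symmetry is inherited from $Z$, $W$ and $\omega$. We have

$$|W|\le C(|f|+|f'|),\qquad |\partial_kW|\le C(|f|+|f'|)\big(1+\big||k|-1\big|^{-1/2}\big).$$

By (2.6), (1.3) and Gronwall's inequality, $X^{\pm1}$ are bounded and $|S'(k)|\le C(1+||k|-1|^{-1/2})$. This gives the first two estimates in (3.3), and the third for $|k|\le\rho$.

For $k\ge\rho$ substitute $\psi=e^{\varkappa\sigma_2}\tilde\psi$ in (2.1), where $\varkappa=f'/(8k)$. Since

$$e^{-\varkappa\sigma_2}\,ik\sigma_3\,e^{\varkappa\sigma_2}=ik\cosh2\varkappa\;\sigma_3+k\sinh2\varkappa\;\sigma_1,$$

the term $-f'\sigma_1/4$ cancels. The new system again has the form (2.1), with a perturbation $\tilde W$ satisfying

$$|\tilde W|+|\partial_k\tilde W|\le\frac Ck\big(|f|+|f'|+|f''|+|f'g|\big).$$

The matrix $X(+\infty,k)$ is unchanged, because $\varkappa\to0$ as $|x|\to\infty$ and $Z$ is unitary.

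By (1.3), $(1+|x|)f'\in L^1\cap L^\infty\subset L^2$. Hence

$$\int(1+|x|)\big(|\tilde W|+|\partial_k\tilde W|\big)\,dx\le C\rho/k.$$

It follows that $|S-I|+|S'|\le C\rho/k$ for $k\ge\rho$. This completes the proof of (3.3) and shows that $S-I\in W^{1,3/2}$.

Finally, weak convergence of $g_n$ gives $S_n\to S$ pointwise, by dominated convergence in (3.1). The estimates (3.3) turn this into uniform and $L^2$ convergence. ∎

The next lemma uses a standard device of Wiener–Hopf theory: approximate by a rational function and factor the small remainder. What matters here is the exponent $3/4<1$.

**Lemma 3.** *For sufficiently large $\rho$ there is a Blaschke product $B$ with the following property. To each $S$ from Lemma 2 one can assign vectors $p_\pm\in e_1+\mathcal A_\pm$ such that, on the real axis, $p_\pm(-k)=\sigma_3\overline{p_\pm(k)}$ and*

$$p_+=BSp_-,\qquad |p_--e_1|\le\tfrac12,\qquad \|p_\pm-e_1\|_2\le C\rho^{3/4}. \tag{3.4}$$

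*If $S_n-S\to0$ uniformly and in $L^2$, then the corresponding vectors converge in $L^2$.*

**Proof.** Put $\delta=\rho^{-1/2}$, $\eta=\rho^{-3/4}$, $k_j=j\eta$, and

$$m_j(k)=\frac{\eta\delta}{\pi\,[(k-k_j)^2+\delta^2]}.$$

Define

$$R(k)=I+\sum_{|k_j|\le\rho^{5/4}}m_j(k)\,\big(S(k_j)-I\big),\qquad B(k)=\prod_{|k_j|\le\rho^{5/4}}\frac{k-k_j-i\delta}{k-k_j+i\delta}.$$

Then $BR\in I+\mathcal A_+$. The product has $n\le3\rho^2$ factors, and therefore

$$\|B-1\|_2^2=2\int\operatorname{Re}(1-B)\,dk=2\pi\lim_{\tau\to\infty}\tau\operatorname{Re}\big(1-B(i\tau)\big)=4\pi n\delta\le C\rho^{3/2}. \tag{3.5}$$

Comparing the sums over all $j\in\mathbb Z$ with integrals, we find

$$\sum m_j=1+O(\eta/\delta),\qquad \sum m_j|k-k_j|^{1/2}\le C\delta^{1/2},\qquad \sum|m_j'|\le C/\delta.$$

By (3.3), the terms omitted from $R$ contribute $O(\rho^{-1/4})$. Hence $|R-S|\le C\rho^{-1/4}$ and $|R'|\le C\rho^{1/2}$. Since $\int m_j\,dk=\eta$, the Cauchy–Schwarz inequality also gives

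$$\|R-I\|_2^2\le C\sum\eta\,|S(k_j)-I|^2\le C\rho.$$

For large $\rho$ the matrix $R^{-1}$ is bounded, and $E=R^{-1}S-I$ satisfies

$$\|E\|_\infty\le C\rho^{-1/4},\qquad\|E\|_2\le C\rho^{1/2},\qquad[E]_{1/2}\le C\rho^{1/4},$$

where $[\,\cdot\,]_\alpha$ is the Hölder seminorm. Interpolation yields

$$\|E\|_8\le C\rho^{-1/16},\qquad [E]_{1/8}\le C\rho^{-1/8}.$$

Consider the Banach algebra with norm $\|\cdot\|_\infty+\|\cdot\|_8+[\,\cdot\,]_{1/8}$. The first term of this norm is controlled by the other two. Therefore $P_-$ is bounded in this algebra, by the theorems of M. Riesz and Privalov. For large $\rho$ the equation

$$\xi=-P_-\big(E(e_1+\xi)\big) \tag{3.6}$$

is thus solved by iteration from $\xi_0=0$, and all iterates satisfy $\|\xi_n\|_\infty\le C\rho^{-1/16}\le1/2$.

Since $\|E\|_\infty$ is small, we also have $\|\xi\|_2\le2\|E\|_2$. Moreover $E\in W^{1,3/2}$, and

$$\|\xi_{n+1}\|_{W^{1,3/2}}\le C\|E\|_{W^{1,3/2}}+C\|E\|_\infty\|\xi_n\|_{W^{1,3/2}}.$$

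Hence $\xi\in W^{1,3/2}$. This space is contained in $\mathcal A$ by the Hausdorff–Young inequality, so $\xi\in\mathcal A_-$.

Put $p_-=e_1+\xi$ and $p_+=BSp_-$. By (3.6),

$$p_+=BR\,(I+E)p_-=BR\,\big(e_1+P_+(Ep_-)\big)\in e_1+\mathcal A_+ .$$

The last estimate in (3.4) follows from (3.3), (3.5) and the bound for $\|\xi\|_2$. Every step of the construction preserves the symmetry $k\to-k$.

For the final assertion, note that $E_n\to E$ in $L^2$. Subtracting the equations (3.6) gives $\|\xi^{(n)}-\xi\|_2\le C\|E_n-E\|_2$ for their solutions. ∎

**Proof of Theorem 1 (assuming Theorem 2).** Let $\mathcal K$ be the ball $\|g\|_2\le\rho$ of the real space $L^2(\mathbb R)$. In the weak topology it is convex, compact and metrizable.

Given $g\in\mathcal K$, construct $S$ and then $p_\pm$. By (3.3) and (3.4), these vectors are uniformly bounded and do not vanish on $\mathbb R$. Apply Lemma 1 to $p_+$ on the right half-line and to $p_-$ on the left one. We obtain a real function $\tilde g\in L^1(\mathbb R)$ with

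$$\|\tilde g\|_2\le C\rho^{3/4}.$$

For large $\rho$ the map $g\mapsto\tilde g$ takes $\mathcal K$ into itself. By Lemmas 1–3 it is weakly continuous, so the Schauder–Tychonoff theorem gives a fixed point.

The fixed point $g$ lies in $L^1\cap L^2$, and its vectors $v_\pm$ are proportional to $p_\pm$. Thus (3.2) holds, and with it (2.4). Theorem 2 provides the required solution.

Suppose that $\omega_1$ and $\omega_2$ lead to the same $g$. By (3.1) and (3.2), the vectors $(I+\omega_j\sigma_-)v_-$, $j=1,2$, are proportional. This means that $(\omega_1-\omega_2)(v_-)_1^2=0$. By (3.4), $(v_-)_1$ has no real zeros, and so $\omega_1=\omega_2$. ∎

## 4. The inverse problem and reconstruction of the solution

This section contains the proof of Theorem 2. We begin with some elliptic estimates.

**Lemma 4.** *Let $f,f'\in L^1$, and let $u$ be a bounded solution of (1.1), continuous for $y\ge0$, with $u(x,0)=f$. Then $\nabla u$ is bounded and continuous for $y\ge0$, and*

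$$\iint_{\Omega_L}|\nabla u|^2\le C+C\iint_{\Omega_{L+1}}u^2. \tag{4.1}$$

*If also $u_y(\cdot,0)\in L^1$, then $u\to0$ as $|x|\to\infty$, uniformly for bounded $y$, and $\nabla u\to0$ as $|x|\to\infty$ for every $y>0$.*

**Proof.** The function $u-f(x)$ and its Laplacian are bounded, and the function vanishes at $y=0$. The first assertion follows by odd reflection and interior estimates. To obtain (4.1), multiply (1.1) by $\zeta^2(u-fe^{-y})$, where $\zeta$ is a cutoff, and integrate by parts.

Let $|x_n|\to\infty$. A subsequence of $u(x+x_n,y)$ converges locally uniformly for $y\ge0$, and together with its derivatives for $y>0$. The Cauchy data of these translates tend to zero in $L^1_{\rm loc}$. By Green's formula, the limit extended by zero to $y<0$ is a bounded weak solution of (1.1) in the plane. It is therefore real-analytic, and so it vanishes. ∎

This gives the decay in Theorem 2. Uniqueness follows from unique continuation, since the difference of two solutions satisfies a linear Schrödinger equation with bounded potential and zero Cauchy data.

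### Sufficiency of (2.4)

Instead of residue conditions at the eigenvalues, we use a circle enclosing all of them, as in Zhou's method [12]. On this circle we apply the following theorem of McIntosh [13]; see [14, §2.1].

**Factorization theorem.** *Let $\nu>1$. Every smooth map $h:\{|\lambda|=\nu\}\to SL(2,\mathbb C)$ with $h(-\lambda)=\sigma_1h(\lambda)\sigma_1$ has a unique representation $h=H^{-1}F$, with factors of the same symmetry, such that:*

- *$F$ extends holomorphically to $1/\nu<|\lambda|<\nu$, and $F(1/\bar\lambda)^*=F(\lambda)^{-1}$;*
- *$H$ extends holomorphically to $\nu<|\lambda|\le\infty$, and $H(\infty)=e^{u\sigma_1/4}$ for some real $u$.*

*The factors depend smoothly on $h$.*

*Step 1. The jump on the real axis.* Assume (2.4), and regard $a,b,d$ as functions of $k$. By (2.2), $b=0$ for $k\le-1$, and $ad=1$ for $|k|\ge1$. Unitarity of $T$ at $\lambda=1$ gives $b(1)=0$.

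On $|k|\ge1$ take the branch of $\ln a$ that vanishes at $\pm\infty$. It is odd, and by the Wiener–Lévy theorem it extends to an odd element $\gamma\in\mathcal A$. Put $\gamma_\pm=\pm P_\pm\gamma$, and define for $|\lambda|\ge1$

$$N(x,\lambda)=\begin{cases}N_+=e^{\gamma_+}(\Psi_1^+,\Psi_2^-),&\operatorname{Im}\lambda\ge0,\\ N_-=e^{\gamma_-}(\Psi_1^-,\Psi_2^+),&\operatorname{Im}\lambda\le0.\end{cases}$$

Then $N(x,-\lambda)=\sigma_1N(x,\lambda)\sigma_1$. The relation $\Psi^-=\Psi^+T$ gives

$$N_+=N_-J,\qquad J=I+b(k)\sigma_+-b(-k)\sigma_-,\qquad k\in\mathbb R,\quad |k|\ge1. \tag{4.2}$$

By (2.3), the matrix $Ne^{-ikx\sigma_3}$ is bounded uniformly in $x$ and $\lambda$, and tends to $e^{f\sigma_1/4}$ as $\lambda\to\infty$. The function $D(\lambda)=\det N$ is even and holomorphic for $|\lambda|>1$, and $D(\infty)=1$.

*Step 2. An auxiliary Riemann problem.* Put $\theta=ikx-ly=\frac i2(\lambda z+\bar z/\lambda)$. For $y\ge0$ let

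$$\varepsilon_y(k)=e^{-2y\sqrt{k^2-1}}\quad(k\ge1),\qquad \varepsilon_y(2-k)=\varepsilon_y(k).$$

For $y>0$ this function is convex and decreasing on $[1,\infty)$. It is therefore an average, with respect to a probability measure in $s$, of the functions

$$t_s(k)=\max(1-|k-1|/s,\,0),$$

each of norm one in $\mathcal A$. The measure concentrates at $s=\infty$ as $y\to0$, and at $s=0$ as $y\to\infty$.

Let $\beta\in\mathcal A$. The standard properties of the Fejér kernel give $\beta t_s\to\beta$ as $s\to\infty$. If $\beta(1)=0$, they also give $\beta t_s\to0$ as $s\to0$. Thus $\beta\varepsilon_y$ is continuous in $\mathcal A$ for $y\ge0$, and

$$\|\beta\varepsilon_y\|_{\mathcal A}\le\|\beta\|_{\mathcal A};\qquad \|\beta\varepsilon_y\|_{\mathcal A}\to0\ \text{ as }y\to\infty,\ \text{ if }\beta(1)=0. \tag{4.3}$$

Suppose that $\beta=0$ for $k\le0$, and put

$$w=\beta(k)\varepsilon_y(k)e^{2ikx}\sigma_+-\beta(-k)\varepsilon_y(-k)e^{-2ikx}\sigma_-.$$

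If $\|\beta\varepsilon_y\|_{\mathcal A}<1/4$, the problem

$$M_+=M_-(I+w),\qquad M_\pm\in I+\mathcal A_\pm, \tag{4.4}$$

has a unique solution, given by the Neumann series for $M_-=I-P_-(M_-w)$. This solution is uniformly bounded and continuous in $(x,y)$. Moreover $\det M=1$, and $M(-k)=\sigma_1M(k)\sigma_1$ by uniqueness. For $k\ge1$ with $\beta(k)=b(k)$ we have, at both points $\pm k$,

$$I+w=e^{\theta\sigma_3}Je^{-\theta\sigma_3}.$$

*Step 3. Reconstruction.* Take the extension of $b$ in $\mathcal A$ and multiply it by $1-\chi(k/k_0)$. Here $\chi\in C_0^\infty$ equals one on $[-1,1]$, and $k_0$ is large. We obtain a function $\beta$ supported in $[k_0,\infty)$, equal to $b$ for large $k$, with $\|\beta\|_{\mathcal A}<1/4$. Let $M$ be the solution of (4.4) for this $\beta$. It exists for all $x$ and all $y\ge0$.

For $y>0$, the derivatives of $w$ in $x,y$, multiplied by any power of $k$, lie in $\mathcal A\cap L^1$. Hence $M$ is smooth in $(x,y)$. The Cauchy integral for $M$ gives an expansion $M=I+M_1/k+O(k^{-2})$, which may be differentiated in $x,y$.

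Choose $\nu_0$ so that $\beta=b$ for $\lambda\ge\nu_0$ and $|D-1|<1/2$ for $|\lambda|\ge\nu_0$. Set

$$h(x,y,\lambda)=\sqrt{D}\;M\,e^{\theta\sigma_3}N(0,\lambda)^{-1}.$$

The jumps (4.2) and (4.4) cancel, so $h$ is holomorphic for $\nu_0<|\lambda|<\infty$. It has determinant one and the required symmetry. Factor $h=H^{-1}F$ on the circle of radius $\nu=2\nu_0$, and define $u$ by the reconstruction formula

$$e^{u(x,y)\sigma_1/4}=H(x,y,\infty). \tag{4.5}$$

The function $u$ is real, continuous for $y\ge0$ and smooth for $y>0$. The identity $F=Hh$ and reflection in the unit circle continue $F$ to $\mathbb C\setminus\{0\}$.

We now apply the usual dressing argument. Differentiating $F=\sqrt D\,HMe^{\theta\sigma_3}N(0,\lambda)^{-1}$, we find for $y>0$ and $\lambda\to\infty$

$$F_zF^{-1}=\frac{i\lambda}2G^2\sigma_3+O(1),\qquad F_{\bar z}F^{-1}=\frac{u_{\bar z}}4\sigma_1+O(\lambda^{-1}).$$

The behaviour at $\lambda=0$ is determined by the symmetry

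$$(F_zF^{-1})(\lambda)=-\big[(F_{\bar z}F^{-1})(1/\bar\lambda)\big]^*.$$

By Liouville's theorem $F$ solves (1.4). Therefore $u$ solves (1.1).

*Step 4. Boundary values and boundedness in a strip.* Let $F^0(x,\lambda)$ be the fundamental matrix of (1.5) for the data $f,g$, with $F^0(0,\lambda)=I$. It is holomorphic for $\lambda\neq0$ and unitary for $|\lambda|=1$, and $N(x,\lambda)=F^0N(0,\lambda)$. At $y=0$ the matrix

$$F^0h^{-1}=D^{-1/2}N(x,\lambda)e^{-ikx\sigma_3}M^{-1}$$

is holomorphic for $|\lambda|>\nu_0$ and tends to $e^{f\sigma_1/4}$ at infinity. By uniqueness of the factorization,

$$F(x,0,\lambda)=F^0(x,\lambda),\qquad u(x,0)=f(x).$$

For any $y\ge0$, the loop

$$h\,(F^0)^{-1}=\sqrt D\,M\,e^{-ly\sigma_3}\big[N(x,\lambda)e^{-ikx\sigma_3}\big]^{-1}$$

has the same factor $H$ as $h$. For $x\in\mathbb R$ and $0\le y\le Y$, these loops are holomorphic and uniformly bounded in a fixed neighbourhood of the circle $|\lambda|=\nu$. By Montel's theorem they form a relatively compact set of smooth loops. Since the factorization is continuous, $u$ is bounded in every strip $0\le y\le Y$.

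*Step 5. Boundedness and energy for large $y$.* Choose $\tilde\beta\in\mathcal A$ equal to $b$ for $k\ge1$ and to zero for $k\le0$. Since $b(1)=0$, (4.3) gives $Y\ge1$ such that $\|\tilde\beta\varepsilon_y\|_{\mathcal A}<1/4$ for $y\ge Y$. Let $\tilde w$ and $\tilde M$ be the corresponding matrices in (4.4). For $y\ge Y$ and $|\lambda|\ge1$ put

$$\Phi=F\,N(0,\lambda)\,e^{-\theta\sigma_3},\qquad K=\Phi\tilde M^{-1}.$$

The jumps of $\Phi$ and $\tilde M$ now coincide on the whole of both rays $|k|>1$. So $K$ is holomorphic for $|\lambda|>1$. For $|\lambda|>\nu$ we have $\Phi=\sqrt D\,HM$, and hence $K(\infty)=G$.

On the unit circle both $F$ and $e^{\theta\sigma_3}$ are unitary. The boundary values of $K$ are therefore bounded independently of $(x,y)$. By the maximum principle, $|K|\le C$. In particular $|G|\le C$, and so $u$ is bounded in the whole half-plane.

By Lemma 4, $\nabla u$ is bounded and continuous up to the boundary. Letting $y\to0$ in the integrated equation $F_x=UF$ and using $F(x,0,\lambda)=F^0$, we get $u_y(x,0)=g(x)$ almost everywhere.

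It remains to prove (1.2). Write

$$G^{-1}\Phi=I+n/\lambda+O(\lambda^{-2}),\qquad K=G+K_1/\lambda+\dots$$

Passing to the limit along the imaginary axis in $\Phi=K\tilde M$, we obtain

$$n=G^{-1}K_1-\frac1{\pi i}\int\tilde M_-\tilde w\,dk .$$

Cauchy's inequality bounds $K_1$, and the integral is at most $C\int\varepsilon_Y\,dk$ in modulus. Thus $n$ is bounded for $y\ge Y$.

By (1.4), the matrix $\phi=G^{-1}\Phi$ satisfies

$$\phi_{\bar z}=\frac{i}{2\lambda}\big(e^{-u\sigma_1}\sigma_3\phi-\phi\sigma_3\big).$$

The terms of order $1/\lambda$ give

$$\partial_{\bar z}n_{11}=\frac i2(\cosh u-1). \tag{4.6}$$

By Stokes' formula, the integral of $\cosh u-1$ over any rectangle in $y\ge Y$ is at most a constant times its perimeter. The strip $y\le Y$ contributes $O(L)$ to (1.2), because $u$ is bounded. Hence $u$ is admissible.

### Necessity of (2.4)

Let $u$ be admissible, with Cauchy data $f,g$. By (1.2) and (4.1), for each $L\ge1$ there are points $x^\pm_L\in\pm[L,2L]$ and $y_L\in[L,2L]$ such that

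$$\int_0^{2L}(u^2+|\nabla u|^2)(x_L^\pm,y)\,dy\le C,\qquad\int_{-2L}^{2L}u^2(x,y_L)\,dx\le C. \tag{4.7}$$

Let $\psi_L^\pm$ be the vector solution of (1.4) that equals $e^{-ly_L}Ge_1$ at the point $(x_L^\pm,y_L)$. On the vertical line $x=x_L^\pm$, the vector $\phi=e^{ly}G^{-1}\psi_L^\pm$ satisfies

$$\phi_1'=\mu\phi_1+q_1\phi_2,\qquad\phi_2'=(2l-\mu)\phi_2+q_2\phi_1,\qquad \phi(y_L)=e_1.$$

Here $\mu=(\cosh u-1)/(2\lambda)$, and $|q_j|\le C(|u|+|\nabla u|)$ for $|\lambda|>1$.

In the domain $|\lambda|>1$, $\operatorname{Re}\lambda>0$ we have $\operatorname{Re}l>0$. By (4.7), $\|\mu\|_1\le C/|\lambda|$, and

$$|\phi_2(y)|\le C\int_y^{y_L}e^{-2(s-y)\operatorname{Re}l}\,|q_2\phi_1|\,ds, \tag{4.8}$$

$$\iint_{0<y<s<y_L}|q_1(y)|\,e^{-2(s-y)\operatorname{Re}l}\,|q_2(s)|\,ds\,dy\le\frac{C}{\operatorname{Re}l}.$$

Insert (4.8) into the first equation and apply Gronwall's inequality to $\sup_{s\ge y}|\phi_1(s)|$. We find that $\phi_1$ is bounded on compact subsets of the domain, and that $\phi_1=1+O(1/\lambda)$ as $\lambda\to+\infty$. Both estimates are uniform in $L$ and $y$.

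By Montel's theorem, along a sequence $L\to\infty$ the values of $\phi_1$ at $y=0$ converge to holomorphic functions $\alpha^\pm(\lambda)\not\equiv0$. The values of $\phi_2$ at $y=0$ tend to zero, by (4.8) and Lemma 4.

Now let $\lambda>1$ be real. The Wronskian of $\psi_L^+$ and $\psi_L^-$ does not depend on the point. Computing it at $y=0$ by means of the Jost solutions gives

$$|\det(\psi_L^+,\psi_L^-)|\to|\alpha^+(\lambda)\,\alpha^-(\lambda)\,c(\lambda)|.$$

We can also compute it at $y=y_L$. The Hermitian part of $U$ is $l\sinh(u/2)\sigma_2$. By (4.7), the transfer matrix from $x_L^-$ to $x_L^+$ therefore has norm at most $e^{C\sqrt L}$. Consequently

$$|\det(\psi_L^+,\psi_L^-)|\le Ce^{-2lL+C\sqrt L}\to0.$$

Thus $c=0$ on $(1,\infty)$ outside a discrete set. By continuity, (2.4) holds. This completes the proof of Theorem 2, and hence of Theorem 1. ∎

## 5. Application to plasma at negative temperature

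In the model of [3, 4], $u$ is the electrostatic potential divided by the temperature, in units of the particle charge. The densities of the two components are $n_0e^{\pm u}$. The integral in (1.2) is therefore proportional to the excess number of particles in $\Omega_L$.

Theorem 1 says that a wall carrying any localized potential $f$ is compatible with a stationary state of the plasma. In this state the potential and the field are bounded, and the excess number of particles grows at most linearly with distance. We now show that this rate is exact for a wide class of walls.

**Theorem 3.** *Let $f$ satisfy (1.3) and*

$$\mathcal E=\int\big[\,8(\cosh f-1)-f'^{\,2}\,\big]\,dx>0. \tag{5.1}$$

*Then every bounded solution of (1.1), continuous for $y\ge0$, with $u(x,0)=f$ satisfies*

$$\liminf_{L\to\infty}\frac1L\iint_{\Omega_L}(\cosh u-1)\,dx\,dy>0 .$$

**Proof.** Suppose not. By (4.1), along a sequence $L\to\infty$ we have

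$$\iint_{\Omega_{3L}}(u^2+|\nabla u|^2)=o(L).$$

The density $\mathcal P=u_y^2-u_x^2+8(\cosh u-1)$ obeys the conservation law $\mathcal P_y=-2(u_xu_y)_x$. Let $\zeta$ be a smooth cutoff, with $0\le\zeta\le1$, equal to one on $[-1,1]$ and supported in $[-2,2]$. Uniformly for $0<y<L$,

$$\int\zeta(x/L)\,\mathcal P(x,y)\,dx\ \ge\ \int\zeta(x/L)\,\mathcal P(x,0)\,dx-\frac CL\iint_{\Omega_{3L}}|\nabla u|^2\ \ge\ \mathcal E-o(1).$$

Integrating over $0<y<L$ gives $o(L)\ge(\mathcal E-o(1))L$, which is a contradiction. ∎

For any $f\not\equiv0$, condition (5.1) holds for the profiles $tf(x)$ and $f(x/t)$ when $t$ is large. So a sufficiently strong or sufficiently wide wall potential is never completely screened by a bounded state. For such a wall, the states of Theorem 1 have the least possible order of growth.

The wall potential does not determine the state. The free function $\omega$ corresponds to the modes $e^{2ikx}$ with $|k|<1$, which propagate into the plasma without damping. We do not claim that our construction gives every admissible state, or that the states tend to zero as $y\to\infty$. The complete description of the admissible states with integrable normal field on the wall is the one provided by Theorem 2.

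## References

[1] E. Sh. Gutshabash, The inverse scattering transform for a model of Colomb's plasma with the negative temperature, arXiv preprint, January 2001.

[2] A. I. Bobenko, Russian Math. Surveys **46**, no. 4, 1 (1991).

[3] G. Joyce and D. Montgomery, J. Plasma Phys. **10**, 107 (1973).

[4] D. Montgomery and G. Joyce, Phys. Fluids **17**, 1139 (1974).

[5] E. Sh. Gutshabash and V. D. Lipovskii, J. Math. Sci. **68**, 197 (1994).

[6] B. Pelloni and D. A. Pinotsis, The elliptic sine-Gordon equation in a half plane, Nonlinearity **23**, 77 (2010).

[7] A. S. Fokas and B. Pelloni, Boundary value problems for the elliptic sine-Gordon equation in a semi-strip, arXiv:0912.1758.

[8] G. Hwang, The elliptic sinh-Gordon equation in the half plane, J. Nonlinear Sci. Appl. **8**, 163 (2015).

[9] M. Kilian and G. Smith, On the elliptic sinh-Gordon equation with integrable boundary conditions, Nonlinearity **34**, 5119 (2021).

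[10] L. D. Faddeev and L. A. Takhtajan, *Hamiltonian Methods in the Theory of Solitons*, Springer, Berlin (1987).

[11] J. Dorfmeister and J. Szmigielski, Riemann–Hilbert factorizations and inverse scattering for the AKNS-equation with $L^1$-potentials I, Publ. Res. Inst. Math. Sci. **29**, 911 (1993).

[12] X. Zhou, Direct and inverse scattering transforms with arbitrary spectral singularities, Comm. Pure Appl. Math. **42**, 895 (1989).

[13] I. McIntosh, Global solutions of the elliptic 2D periodic Toda lattice, Nonlinearity **7**, 85 (1994).

[14] F. E. Burstall and F. Pedit, Dressing orbits of harmonic maps, Duke Math. J. **80**, 353 (1995); arXiv:dg-ga/9410001.
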